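\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\hthree}{{\mathbb H}^3}
\newcommand{\chat}{\widehat{\cx}}
\newcommand{\del}{\partial}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A pointwise estimate for deformations of hyperbolic cone-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
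\maketitle

\begin{abstract}
\noindent
We give a short proof of Bromberg's theorem that the cone angle of a geometrically finite hyperbolic cone-manifold with short singular locus can be decreased to zero, with control on the projective boundary and on closed geodesics. Everything follows from one pointwise bound on the derivative of the family. The bound needs no assumption on the injectivity radius or on the number of singular components.
\end{abstract}

A short geodesic in a hyperbolic 3-manifold can be turned into a cusp by viewing it as a cone singularity and decreasing its angle. Hodgson and Kerckhoff made this into a quantitative theory for manifolds of finite volume \cite{HK1,HK2,HK3}. Bromberg \cite{Br1} proved that the deformation exists for geometrically finite cone-manifolds of any cone angle, with the conformal boundary held fixed. He also bounded the change in the projective boundary and in the lengths of geodesics by the length of the singular locus. These results lie behind the drilling theorem of Brock and Bromberg \cite{BB1}.

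The proof in \cite{Br1} starts from an $L^2$-bound on the Hodge form $\omega$ that represents the derivative of the family. Such a bound says little at points of small injectivity radius, so short geodesics and cusps need arguments of their own. Degeneration is then ruled out using Epstein surfaces, the Schl\"afli formula and a compactness theorem for manifolds with boundary.

We will show instead that, at every point outside thin tubes about the singular locus and the cusps, $|\omega|$ is at most a constant times the length of the longest singular component. The reason is a coincidence of exponents. A Hodge form has an associated vector field $J$ with $\dv J=2|\omega|^2$ and $|J|\le|\omega|^2$, which can be integrated against the weight $e^{-2d(x,\cdot)}$. This weight decays at the same rate as the Green's function of $\hthree$. Hence the total weight received by the tubes is controlled by the flux out of the unit ball about $x$, that is, by the volume of that ball. This volume is exactly what the mean value inequality loses at a thin point. Once $\omega$ is bounded, the length estimate is a first variation formula, the Schwarzian estimate is Cauchy's inequality, and the metrics converge because their derivative is bounded.

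The closest later work is the following. Futer, Purcell and Schleimer \cite{FPS1,FPS2} made the drilling theorem effective, and Bridgeman and Bromberg \cite{BrB} obtained $L^2$-bounds on the Schwarzian. Hamenst\"adt and J\"ackel \cite{HJ} drill manifolds of finite volume without cone-manifolds, using weights with exponent less than $2$ and a separate analysis of the thin part. When several geodesics are drilled, \cite{BB1,FPS1,FPS2} assume that the total length is small and \cite{HJ} assumes that the tubes are sparse. We need neither assumption.

Several ideas below are borrowed. Hodge forms and the identity for $\dv J$ come from \cite{HK1}, and Brock and Bromberg used this identity to prove exponential decay \cite{BB2}. Proposition \ref{hodge} is a first order version of the boundary value problem of \cite{HK3}, with the model on the ends taken from \cite{Br2}. Lemma \ref{tubes} is a crude form of the packing argument of \cite{HK2}. Counting preimages in the thin part is also done in \cite{HJ}. The use of embedded half spaces and of a differential inequality for the Schwarzian follows \cite{Br1}, and integrating a pointwise bound to compare metrics follows \cite{BB1}. The new steps are Theorem \ref{pointwise} and Lemma \ref{packing}. From the deformation theory we assume only the local parameterization, Theorem \ref{param}, which is needed to define the family in the first place.

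In \S1 we state the theorems. In \S2 we construct the Hodge form, and in \S3 we find embedded tubes and half spaces. The pointwise estimate is proved in \S4, where it is applied to geodesics. In \S5 it is applied to the Schwarzian derivative, and in \S6 we show that the family reaches cone angle zero.

\section{Cone-manifolds and the main theorems}

Let $N$ be a compact, connected, oriented 3-manifold, let $\cC$ be a link in its interior, and put $M=\operatorname{int}N\setminus\cC$. A {\em hyperbolic cone-metric} is a complete metric on $\operatorname{int}N$ which is hyperbolic on $M$ and near each component $c$ of $\cC$ has the form
$$dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2,$$
with $\theta$ taken modulo the {\em cone angle}. The {\em tube radius} is at least $R$ if the open tubes of radius $R$ about the components of $\cC$ are embedded and disjoint. The metric is {\em geometrically finite} if the tori of $\del N$ are rank two cusps and its charts extend over the rest of the boundary, $\del_0N$, to charts into $\hthree\cup\chat$. Then $\del_0N$ carries a projective structure, the {\em projective boundary}, whose underlying conformal structure is the {\em conformal boundary}. A singularity of angle zero is understood to be a rank two cusp.

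Let $GF(N,\cC)$ be the space of these metrics up to isotopy, with the topology of smooth convergence on compact subsets of $M$. If $\cC$ has $n$ components, the cone angles and the conformal boundary define a map $\Psi:GF(N,\cC)\to[0,\infty)^n\times T(\del_0N)$. The following statement, which combines results of \cite{HK1,HK3,Br2}, is also the starting point of \cite{Br1}.

\begin{theorem}\label{param}
The map $\Psi$ is a local homeomorphism at every metric whose tube radius is at least $\sinh^{-1}(1/\sqrt2)$.
\end{theorem}

This theorem comes from the implicit function theorem in the space of holonomy representations. In particular, where the angles are positive, the local inverse of $\Psi$ is represented by a smooth family of metrics whose tubes, cusps and projective boundaries vary smoothly. It gives no estimate for the size of the neighborhood.

Fix $M_\alpha\in GF(N,\cC)$ with all cone angles $\alpha>0$ and conformal boundary $X$. Let $M_t=(M,g_t)$ be the path through $M_\alpha$ with $\Psi(M_t)=(t,\dots,t,X)$, and let $\Sigma_t$ be its projective boundary. We write $L_c(t)$ for the length of $c$, and $\cL_\gamma(t)=L_\gamma(t)+i\Theta_\gamma(t)$ for the complex length of a non-singular closed geodesic $\gamma$. Set
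$$\ell=\max_{c\in\cC}L_c(\alpha).$$
Two projective structures on a component $X^i$ of $X$ differ by a Schwarzian derivative $\Phi=\phi\,d\zeta^2$. Their distance is $\|\Phi\|_\infty=\sup|\phi|/\sigma^2$, where $\sigma|d\zeta|$ is the hyperbolic metric. The distance from $\Sigma^i$ to the Fuchsian structure is written $\|\Sigma^i\|_\infty$.

The next three statements are Theorems 1.2--1.4 of \cite{Br1}. There the last two have the total length $\sum_cL_c(\alpha)$ in place of the smaller number $\ell$.

\begin{theorem}\label{exist}
There is an $\ell_0>0$, depending only on $\alpha$, with the following property. If $M_\alpha$ has tube radius at least $\sinh^{-1}\sqrt2$ and $\ell\le\ell_0$, then $M_t$ exists for all $t\in[0,\alpha]$.
\end{theorem}

\begin{theorem}\label{schwarz}
Under the same hypotheses, $d(\Sigma^i_\alpha,\Sigma^i_t)\le C\ell$ for all $t\in[0,\alpha]$, where $C$ depends only on $\alpha$, the injectivity radius of $X^i$ and $\|\Sigma^i_\alpha\|_\infty$.
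\end{theorem}

\begin{theorem}\label{lengths}
Given $L$ there are $\epsilon,A>0$, depending only on $L$ and $\alpha$, such that if in addition $\ell\le\epsilon$ and $L_\gamma(\alpha)\le L$, then for all $t\in[0,\alpha]$
$$e^{-A\ell}\le\frac{L_\gamma(t)}{L_\gamma(\alpha)}\le e^{A\ell}\qquad\mbox{and}\qquad|\Theta_\gamma(t)-\Theta_\gamma(\alpha)|\le A\ell L_\gamma(\alpha).$$
\end{theorem}

{\bf Remark.} In \cite{Br1} the bound on the twisting is written multiplicatively. Since $\Theta_\gamma$ is defined modulo $2\pi$, that form requires a choice of representative. For any representative with $\Theta_\gamma(\alpha)\ge1$, our bound gives $|\Theta_\gamma(t)/\Theta_\gamma(\alpha)-1|\le AL\ell$, which is the multiplicative form.

\section{Infinitesimal deformations}

In this section $t>0$ is fixed, and we assume that the tube radius is greater than $3$. The level torus at radius $r$ in a tube is denoted $T_r$. It is flat, with principal curvatures $\coth r$ and $\tanh r$, and its area is $tL_c\sinh r\cosh r$.

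\subsection{Hodge forms}

Let $E=TM\otimes\cx$, extend the inner product and cross product complex bilinearly, and give $E$ the connection
$$d_Ys=\nabla_Ys+i\,Y\times s.$$
This connection is flat. Its local flat sections are $v-\frac i2\curl v$ with $v$ a Killing field, so $E$ is the bundle of germs of Killing fields. We view an $E$-valued 1-form as the 2-tensor $\omega(Y,Z)=\langle\omega(Y),Z\rangle$.

The $t$-derivative of the developing map is a vector field $v$ on the universal cover, and $d(v-\frac i2\curl v)$ descends to a closed form $\omega_0$ on $M$. Its class in $H^1(M;E)$ is the derivative of the holonomy. The symmetric part of $2\Re\omega_0$ is $g_t'$, and adding $ds$ to $\omega_0$ adds to this the Lie derivative of $g_t$ along $\Re s$.

A {\em Hodge form} is a closed $E$-valued 1-form that is symmetric as a tensor.

\begin{lemma}\label{flux}
Let $\omega$ be a Hodge form. In an orthonormal frame put $\omega^k=\sum_j\omega(e_j,e_k)e_j$ and $J=-i\sum_k\omega^k\times\overline{\omega^k}$. Then $J$ is a real vector field, independent of the frame, and
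$$|J|\le|\omega|^2,\qquad\dv J=2|\omega|^2.$$
If $\omega$ is defined on the ball $B(x,2)$ and this ball misses $\cC$, then for universal constants $C_j$
\begin{equation}\label{mean}
|\nabla^j\omega(x)|^2\le\frac{C_j}{\vol B(x,1)}\int_{B(x,1)}|\omega|^2.
\end{equation}
\end{lemma}

{\bf Proof.} Define $\curl\omega$ by $(\curl\omega)(Y\times Z)=(\nabla_Y\omega)(Z)-(\nabla_Z\omega)(Y)$. For symmetric $\omega$ the equation $d\omega=0$ reads $\curl\omega+i((\tr\omega)I-\omega)=0$, and $\curl\omega$ is traceless. Hence $\tr\omega=0$ and $\curl\omega=i\omega$. The formula for $\dv J$ now follows from
\begin{equation}\label{cross}
\dv(Y\times Z)=\langle\curl Y,Z\rangle-\langle Y,\curl Z\rangle,
\end{equation}
and the bound on $|J|$ is clear.

The exponential map at $x$ gives a local isometry from a ball $\tilde B(2)\subset\hthree$ to $M$. Since $\curl$ has injective symbol on traceless symmetric tensors, elliptic estimates bound $|\nabla^j\omega(x)|$ by the $L^2$-norm of the lift of $\omega$ on $\tilde B(1/2)$. Suppose a point has $m$ preimages in $\tilde B(1/2)$. Lifting paths of length less than $3/2$ shows that every point of $B(x,1)$ has at least $m$ preimages in $\tilde B(2)$. So $m\le\vol\tilde B(2)/\vol B(x,1)$, which gives \eqref{mean}. \qed

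\subsection{Models near infinity and in the tubes}

In a tube write $a=\sinh r$ and $b=\cosh r$, and use the positively oriented frame $e_1=\del_r$, $e_2=a^{-1}\del_\theta$, $e_3=b^{-1}\del_z$. If $\del_j$ denotes differentiation along $e_j$, then
\begin{equation}\label{frame}
\begin{aligned}
d_{e_2}s&=\big(\del_2s_1-\tfrac bas_2+is_3,\ \ \del_2s_2+\tfrac bas_1,\ \ \del_2s_3-is_1\big),\\
d_{e_3}s&=\big(\del_3s_1-\tfrac abs_3-is_2,\ \ \del_3s_2+is_1,\ \ \del_3s_3+\tfrac abs_1\big).
\end{aligned}
\end{equation}
The section $\xi=(0,ia,b)$ is flat. It is the Killing field $\del_z$, and $-i\xi$ is $\del_\theta$. The holonomy of the tube is a lattice in the $(\theta,z)$-plane that contains $(t,0)$. Differentiating it, we see that on the tube $\omega_0$ is cohomologous to
\begin{equation}\label{model}
\lambda\otimes\xi,\qquad\lambda=-\frac it\,d\theta+Q\,dz,
\end{equation}
where $Q$ is a constant with $\Re Q=L_c'/L_c$.

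For the other ends use the upper half space, with coordinates $(\zeta,h)$. A Killing field is a quadratic polynomial $q$ on $\cx$, and its norm in $E$ at $(\zeta,h)$ is comparable to
\begin{equation}\label{norm}
h^{-1}|q(\zeta)|+|q'(\zeta)|+h|q''(\zeta)|.
\end{equation}
The holonomy of a cusp is a lattice of translations. So there $\omega_0$ is cohomologous to a constant combination of $d\zeta$ and $d\bar\zeta$ with values in the constant polynomials. This form and its covariant derivative are bounded, hence in $L^2$.

On the projective boundary the conformal structure is fixed. The derivative of the conformal developing maps is therefore a holomorphic vector field $f\,\del_\zeta$, and $\Sigma_t'$ is the quadratic differential $\Phi_t=f'''d\zeta^2$. Let $P(\zeta)$ be the quadratic Taylor polynomial of $f$ at $\zeta$. Then $dP=\frac12f'''(\zeta)(\,\cdot-\zeta)^2d\zeta$ represents the derivative of the holonomy of the boundary. If $\pi$ is a smooth retraction of a collar onto the boundary, then $\omega_0$ is cohomologous on the collar to $d(P\circ\pi)$. Since $\pi(\zeta,h)=\zeta+O(h)$, formula \eqref{norm} shows that this form and its covariant derivative are $O(h^2)$, hence in $L^2$.

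Using cutoff functions, choose $\omega_1$ cohomologous to $\omega_0$ which equals these models in the tubes of radius $3$ and far out in the cusps and ends.

\subsection{The Hodge representative}

Let $M'$ be the complement of the open tubes of radius $2$.

\begin{prop}\label{hodge}
Outside the tubes of radius $1$ there is a smooth $L^2$ section $s$ such that $\omega_t=\omega_1+ds$ is a Hodge form. It lies in $L^2(M')$, and for a universal constant $C$ and each $c\in\cC$
\begin{equation}\label{boundary}
\int_{T_2}\langle J,\del_r\rangle\ge-C\,\frac{L_c}t.
\end{equation}
\end{prop}

{\bf Proof.} We have $ds(Y,Z)-ds(Z,Y)=\langle\curl s-2is,Y\times Z\rangle$. Thus $\omega_1+ds$ is symmetric exactly when
\begin{equation}\label{curl}
\curl s-2is=F,
\end{equation}
where $F$ is determined by the skew part of $\omega_1$. Both $F$ and $\dv F$ are in $L^2$. We solve \eqref{curl} with the boundary condition that on each $T_1$ the tangential part of $s$ is a multiple of $\xi$.

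Let $\varphi$ be smooth up to the boundary and compactly supported, with tangential part $p\bar\xi$ on the tori $T_1$ for some function $p$. By \eqref{cross}, in the Hermitian $L^2$ product,
$$\Im(\curl\varphi+2i\varphi,\varphi)=2\|\varphi\|^2+\sum_c\int_{T_1}ab\,|p|^2.$$
Hence $\|\curl\varphi+2i\varphi\|\ge2\|\varphi\|$. The Riesz representation theorem gives $s\in L^2$ with $(s,\curl\varphi+2i\varphi)=(F,\varphi)$ for all such $\varphi$. Then \eqref{curl} holds weakly, and so does $-2i\dv s=\dv F$. Together these equations are elliptic, so $s$ is smooth in the interior. Bochner's formula
$$\|\nabla\varphi\|^2=\|\curl\varphi\|^2+\|\dv\varphi\|^2+2\|\varphi\|^2,$$
applied to cutoffs of $s$, shows that $\nabla s$ is in $L^2(M')$. Therefore so is $\omega_t$.

For $1<r<3$ expand $s$ in a Fourier series on the level tori. The field $F$ is invariant under their translations, so the modes decouple. For each mode, \eqref{curl} gives $s_1$ algebraically in terms of $s_2,s_3$, and is a linear ordinary differential equation for $s_2,s_3$. So each mode is smooth up to $r=1$. Testing against $\varphi$ of the same mode shows that $bs_2=ias_3$ there, which is the boundary condition.

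Each mode of $\omega_t$ is a Hodge form, so its flux through $T_r$ increases with $r$. The flux of $\omega_t$ through $T_2$ is the sum of the fluxes of its modes. It is therefore enough to bound the flux of each mode through $T_1$.

On $T_1$ write such a mode of $s$ as $p\xi+s_1e_1$. The tangential part of the corresponding mode $\omega$ is $\beta\otimes\xi+d(s_1e_1)$, where $\beta=\lambda$ for the constant mode and $\beta=dp$ for the others. With $\beta_j=\beta(e_j)$, \eqref{frame} gives
$$\omega(e_2)=\big(\del_2s_1,\ ia\beta_2+\tfrac bas_1,\ b\beta_2-is_1\big),\qquad\omega(e_3)=\big(\del_3s_1,\ ia\beta_3+is_1,\ b\beta_3+\tfrac abs_1\big).$$
The symmetry $\omega_{23}=\omega_{32}$ forces $s_1=-\frac12(ib\beta_2+a\beta_3)$, and then
$$2\omega_{23}=b\beta_2+ia\beta_3,\qquad\omega_{22}-\omega_{33}=i\big(a-\tfrac1{2a}\big)\beta_2-\big(b+\tfrac1{2b}\big)\beta_3.$$
Now $\langle J,e_1\rangle=2\Im\sum_k\omega_{2k}\overline{\omega_{3k}}$. For a single mode $\del_2s_1\overline{\del_3s_1}$ is real, so
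\begin{align*}
\langle J,e_1\rangle&=2\Im\big((\omega_{22}-\omega_{33})\overline{\omega_{23}}\big)\\
&=b\big(a-\tfrac1{2a}\big)|\beta_2|^2+a\big(b+\tfrac1{2b}\big)|\beta_3|^2+(a^2+b^2)\Im(\beta_2\overline{\beta_3}).
\end{align*}
Since $a^2=\sinh^21>1/2$, the first two coefficients are positive. For a non-constant mode $\beta_2\overline{\beta_3}$ is real, so the flux is non-negative. For the constant mode, completing the square in $\beta_3$ gives $\langle J,e_1\rangle\ge-C|\beta_2|^2=-C/(at)^2$. As $T_1$ has area $tL_cab$, this proves \eqref{boundary}. \qed

\section{Embedded tubes and half spaces}

The {\em systole} of a flat torus is the length of its shortest closed geodesic. Its square is at most four times the area. The systole of $T_r$ has logarithmic derivative in $r$ between $\tanh r$ and $\coth r$. Let $R_c(\nu)$ be the radius at which it equals $\nu$. Then
\begin{equation}\label{radius}
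tL_c\sinh R_c(\nu)\cosh R_c(\nu)\ge\nu^2/4,
\end{equation}
so $R_c(\nu)$ is large when $tL_c$ is small. Let $U(\nu)$ be the union of the open tubes about $\cC$, and of the open cusp neighborhoods, whose boundary tori have systole $\nu$.

\begin{lemma}\label{tubes}
There is a universal $\mu\in(0,1/10)$ with the following property. If the tube radius is at least $1$ and every $R_c(\mu)>1$, then the tubes and cusps of $U(\mu)$ have embedded and disjoint closures.
\end{lemma}

{\bf Proof.} Start with the tubes of radius $1$ and with small cusp neighborhoods. Expand them, stopping each one when its systole reaches $\mu$. If the lemma fails, there is a first moment at which two sheets of their boundaries are tangent at a point $p$. Since $d(p,\cC)\ge1$, the exponential map at $p$ gives a local isometry from a unit ball $B\subset\hthree$ to $M$. Each component of the preimage of the open tubes and cusps is the intersection of $B$ with a round tube or a horoball. Let $A$ and $A'$ be the two components that are tangent at the center $\tilde p$.

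The shortest closed geodesic through $p$ on the torus covered by $\del A$ lifts to an arc in $\del A$ from $\tilde p$ to another preimage $\tilde p'$ of $p$. The arc has length at most $\mu$ and curvature at most $\coth1$, so $\tilde p'\ne\tilde p$ for small $\mu$. At each of $\tilde p,\tilde p'$ there is a ball of radius $1/4$, externally tangent to $A$, which lies over the second tube or cusp. For small $\mu$ these two balls overlap, so both lie in $A'$. Then the closures of the disjoint, strictly convex sets $A$ and $A'$ share two points, which is impossible. \qed

A round disk $D\subset\chat$ bounds a half space. Let $H_d$ be the set of points of this half space at distance at least $d$ from its bounding plane.

\begin{lemma}\label{half}
Suppose the tube radius is at least $1$. If $D$ is a round disk whose closure is embedded in the projective boundary, then the inclusion of $D$ extends to an isometric embedding of $H_1$ in $M$.
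\end{lemma}

{\bf Proof.} For large $d$ the boundary charts embed $H_d$. Decrease $d$. As $H_d\cup\overline D$ is compact and $\overline D$ is embedded, we can continue until $\del H_d$ becomes tangent to itself or to a tube of radius $1/2$ about $\cC$. The complement of $H_d$ in $\hthree$ is convex, with both principal curvatures equal to $\tanh d$. At a self-tangency the two sheets of $H_d$ would therefore already overlap. The tube has a principal curvature $\tanh\frac12$, so at a tangency with $d\ge1$ it would already meet the interior of $H_d$. Thus neither happens while $d\ge1$. \qed

\begin{lemma}\label{disk}
Let $\Sigma$ be a projective structure on a closed hyperbolic surface with metric $\sigma$ and injectivity radius $\kappa$. Every point $\zeta$ lies in a round disk $D$, with embedded closure, whose hyperbolic metric satisfies
$$\sigma_D(\zeta)\le10\coth(\kappa/2)\sqrt{1+\|\Sigma\|_\infty}\ \sigma(\zeta).$$
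\end{lemma}

{\bf Proof.} Uniformize by the unit disk with $\zeta=0$, and let $\psi$ be the developing map. Put $\delta=\frac12\tanh(\kappa/2)(1+\|\Sigma\|_\infty)^{-1/2}$. The disk of radius $\delta$ embeds in the surface, and on it $|S\psi|\le8\|\Sigma\|_\infty\le2/\delta^2$. By Nehari's criterion \cite{Ne}, which says that a map of the unit disk with $|S\psi|\le2(1-|\zeta|^2)^{-2}$ is univalent, $\psi$ is univalent on this disk. Normalize so that it omits $\infty$ there, with $\psi(0)=0$ and $\psi'(0)=1$. By Koebe's theorem the image contains the disk of radius $\delta/4$. Take $D$ to be the disk of radius $\delta/5$. \qed

\section{Bounding the Hodge form and the length of geodesics}

The following estimate is the core of the proof.

\begin{theorem}\label{pointwise}
For each $\nu\le\mu$ there are positive constants $\delta$ and $C_j$, depending only on $\nu$ and $j$, with the following property. If $M_t$ has tube radius at least $1$ and $tL_c(t)\le\delta$ for all $c\in\cC$, then
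$$|\nabla^j\omega_t(x)|\le C_j\max_cL_c(t)\qquad\mbox{for all }x\notin U(\nu).$$
\end{theorem}

Fix such a point $x$ and put $R_c=R_c(\nu/10)$. Take $\delta$ so small that every $R_c>4$. By Lemma \ref{tubes} the tubes of radius $R_c$ are embedded and disjoint, so \S2 applies. These tubes miss $B(x,1)$. Until the theorem is proved, constants depend only on $\nu$.

Let $\rho(y)$ be the infimum of the lengths of paths from $x$ to $y$, where length inside the tubes of radius $2$ is not counted. Then $\rho$ is 1-Lipschitz, and it has a constant value $\rho_c$ on the tube of radius $2$ about $c$. Call $x$ and the components of $\cC$ {\em sources}, and put $k_x=0$ and $k_c=\rho_c-2$. Considering the last of these tubes that a path visits, we see that on $M'$
\begin{equation}\label{rho}
\rho(y)=\min_S\,\big(k_S+d(S,y)\big),
\end{equation}
where $S$ runs over the sources.

\begin{lemma}\label{packing}
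If $\delta$ is sufficiently small, the numbers $m_c=e^{-2\rho_c}/(tL_c)$ satisfy
$$\sum_{c\in\cC}m_c\le C\vol B(x,1).$$
\end{lemma}

{\bf Proof.} The function $G(d)=\coth d-1$ of the distance from a point is harmonic in $\hthree$. It satisfies $G(d)\ge2e^{-2d}$ for all $d$, and $G(d)\le3e^{-2d}$ for $d\ge1$. On $M'\setminus\{x\}$ define
$$u(y)=\max_S\,e^{-2k_S}G(d(S,y)).$$
By \eqref{rho}, $u\ge2e^{-2\rho}$ everywhere and $u\le3e^{-2\rho}$ outside $B(x,1)$. Also $u$ is locally Lipschitz, with $|\nabla u|\le C$ on $B(x,1)\setminus B(x,1/2)$.

We first show that $u$ is subharmonic, using barriers as in \cite{Ca}. Given $y$, choose a source $S$ that attains the maximum, and a shortest path from $S$ to $y$, starting at $p\in S$. This path meets $\cC$ nowhere except possibly at $p$. For otherwise it has a further length $4$ inside a tube of radius $2$, so $\rho(y)\le k_S+d(S,y)-4$, and we get the contradiction $u(y)\le3e^{-8}e^{-2\rho(y)}$.

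Develop a thin cone about the path, with vertex $p$, into $\hthree$. Near $y$ the developed distance from $p$ is at least $d(S,\cdot)$, with equality at $y$. So $u$ is touched from below at $y$ by a harmonic function. Hence $u$ satisfies the sub-mean value inequality on all small spheres about $y$, and it is subharmonic.

Next we show that the tube about $c$ absorbs a flux comparable to $m_c$. Let $\bar u(r)$ be the average of $u$ over $T_r$, for $2\le r\le R_c$. Every path from $x$ to $T_2$ crosses $T_r$, so
$$\min_{T_r}\rho=\rho_c-(r-2).$$
It follows that
\begin{equation}\label{upper}
\bar u(r)\le3e^{2r-4-2\rho_c}\le\tfrac12\,tL_ce^{2r}m_c.
\end{equation}
The torus $T_{R_c}$ has area at most $tL_ce^{2R_c}$. It contains an embedded disk of radius $\nu/20$ about a point where $\rho$ is least. Since $\rho$ is 1-Lipschitz, integrating over this disk gives
\begin{equation}\label{lower}
\bar u(R_c)\ge\eta\,m_c
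\end{equation}
for a constant $\eta>0$. Define $r_c$ by $tL_ce^{2r_c}=\eta$. Then $r_c>2$ if $\delta$ is small. By \eqref{upper} and \eqref{lower}, $r_c<R_c$ and $\bar u(R_c)-\bar u(r_c)\ge\eta m_c/2$.

Define a function $\varphi$ as follows. In the tube about $c$ it vanishes for $r\le r_c$, and it increases from $0$ to $1$ on $[r_c,R_c]$ with $\area(T_r)\varphi'(r)$ constant. This constant is
$$\Big(\int_{r_c}^{R_c}\frac{dr}{tL_c\sinh r\cosh r}\Big)^{-1}\ge\frac\eta C.$$
On $B(x,1/2)$ let $\varphi=0$, and let it increase to $1$ across $B(x,1)\setminus B(x,1/2)$ with $|\nabla\varphi|\le2$. Elsewhere let $\varphi=1$. Then
$$\int\langle\nabla u,\nabla\varphi\rangle\ge\frac{\eta^2}{C}\sum_cm_c-C\vol B(x,1).$$

It remains to see that the left side is not positive. The function $u$ tends to $0$ at infinity. Choose a non-decreasing function $\psi\ge0$ that vanishes near $0$, such that $\psi(u)=1$ on the compact support of $\nabla\varphi$. Then $\varphi\psi(u)$ is a non-negative test function with compact support. As $u$ is subharmonic,
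$$0\ge\int\langle\nabla u,\nabla(\varphi\psi(u))\rangle=\int\langle\nabla u,\nabla\varphi\rangle+\int\varphi\psi'(u)|\nabla u|^2\ge\int\langle\nabla u,\nabla\varphi\rangle.$$
\qed

{\bf Proof of Theorem \ref{pointwise}.} Let $w=\min\{1,e^{2-2\rho}\}$. Then $|\nabla w|\le2w$, and $w=1$ on $B(x,1)$. By Lemma \ref{flux},
$$\dv(wJ)\ge(2w-|\nabla w|)\,|\omega_t|^2\ge0,$$
and $\dv(wJ)=2|\omega_t|^2$ on $B(x,1)$. Since $\omega_t\in L^2(M')$, the divergence theorem holds on $M'$ with no term at infinity. The weight $w$ is constant on each boundary torus. So \eqref{boundary} and Lemma \ref{packing} give
$$2\int_{B(x,1)}|\omega_t|^2\le C\sum_ce^{-2\rho_c}\frac{L_c}t=C\sum_cm_cL_c^2\le C\vol B(x,1)\,\max_cL_c^2.$$
Now apply \eqref{mean}, and the volume cancels. \qed

We return to the family. Call $t\in(0,\alpha]$ {\em admissible} if, for every $\tau\in[t,\alpha]$, the cone-manifold $M_\tau$ is defined, has tube radius at least $1$, and satisfies $L_c(\tau)/\tau\le2L_c(\alpha)/\alpha$ for all $c$. Under the hypotheses of Theorem \ref{exist}, $\alpha$ is admissible. At an admissible time $L_c(t)\le2\ell$ and $tL_c(t)\le2\alpha\ell$. So for any fixed $\nu$, once $\alpha\ell$ is small enough, Theorem \ref{pointwise} gives
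\begin{equation}\label{main}
|\nabla^j\omega_t|\le2C_j\ell\qquad\mbox{outside }U(\nu).
\end{equation}

\begin{prop}\label{open}
If $\alpha\ell$ is less than a universal constant, the admissible times form a half-open interval $(\alpha',\alpha]$ with $\alpha'\ge0$.
\end{prop}

{\bf Proof.} Let $t$ be admissible. By \eqref{radius} and Lemma \ref{tubes} the tube radius of $M_t$ is in fact greater than $4$. On the tube about $c$ the form $\omega_t$ is cohomologous to $\lambda\otimes\xi$. By \eqref{frame} and \eqref{model}, the average of $\omega_t(e_2,e_3)+\omega_t(e_3,e_2)$ over $T_R$, for $R=R_c(\mu)$, is
$$b\lambda(e_2)+ia\lambda(e_3)=i\tanh R\,\Big(Q-\frac1t-\frac1{t\sinh^2R}\Big).$$
This is $O(\ell)$ by \eqref{main}, and $1/(t\sinh^2R)=O(L_c)$ by \eqref{radius}. Taking the real part of $Q-1/t$ gives
$$\Big|\frac d{dt}\log\frac{L_c(t)}t\Big|\le C\ell.$$
For small $\alpha\ell$ it follows that $L_c(t)/t\le\frac32L_c(\alpha)/\alpha$. Both conditions of admissibility thus hold strictly at $t$, and by Theorem \ref{param} slightly smaller times are admissible. \qed

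From now on $\alpha\ell$ is assumed to be less than a sufficiently small universal constant, and this defines $\ell_0$. We prove Theorems \ref{lengths} and \ref{schwarz} for $t\in(\alpha',\alpha]$. In \S6 we show that $\alpha'=0$ and extend them to $t=0$.

\medskip

{\bf Proof of Theorem \ref{lengths}.} Choose $\nu=\nu(L)$ so that $U(\nu)$ is at distance more than $L$ from the complement of $U(\mu)$. Choose $\epsilon$ so that \eqref{main} holds for this $\nu$. A non-singular closed geodesic cannot lie inside a tube or a cusp, since the level tori are strictly convex. So if its length is at most $2L$, it misses $U(\nu)$. By convexity it also cannot go far into a geometrically finite end. Thus, as long as $L_\gamma\le2L$, the geodesic $\gamma$ stays in a compact part of $M$, locally uniformly in $t$. It therefore persists under limits, as well as under small changes of $t$.

Along $\gamma$ the unit tangent $\dot\gamma$ is a flat section of $E$, namely the infinitesimal translation along $\gamma$. So, up to the sign convention for $\Theta_\gamma$, the derivative of the complex length is $\int_\gamma\omega_t(\dot\gamma,\dot\gamma)$. By \eqref{main},
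$$|\cL_\gamma'(t)|\le2C_0\,\ell\,L_\gamma(t).$$
If $2C_0\alpha\epsilon<\log2$, then $L_\gamma(t)<2L_\gamma(\alpha)$ throughout. Integrating gives both estimates with $A=4C_0\alpha$. \qed

\section{Bounding the change in projective structure}

\begin{lemma}\label{cauchy}
Let $t$ be admissible, and let $D$ be a round disk with embedded closure in $\Sigma_t$. Then $|\Phi_t|\le C\ell\,\sigma_D^2$ on $D$, for a universal constant $C$.
\end{lemma}

{\bf Proof.} We may assume that $D$ is the unit disk and that the point in question is $0$. By Lemma \ref{half} the injectivity radius is at least $1$ on $H_2$. So $H_2$ misses $U(\mu)$, and $|\omega_t|\le C\ell$ there. The region $\{|\zeta|\le1/20,\ 0<h\le1/20\}$ lies in $H_2$. On it write $\omega_t=dq$, where $q=q_{(\zeta,h)}$ takes values in the quadratic polynomials and vanishes at $(0,1/20)$.

On the top face of the region, $|q_{(\zeta,h)}(\zeta)|\le C\ell$. The vector $\del_h$ has length $1/h$, so \eqref{norm} gives $|\del_h\,q_{(\zeta,h)}(\zeta)|\le C\ell$. Hence $|q_{(\zeta,h)}(\zeta)|\le C\ell$ on the whole region.

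After adding a quadratic polynomial to $f$, which does not change $f'''$, we have $q=P\circ\pi+s$ for small $h$. Evaluate both terms at $\zeta$ and let $h\to0$. The first tends to $f(\zeta)$. The second is $O(h|s|)$, and since $s\in L^2$ it tends to $0$ in $L^2$ of the disk along a sequence of heights. So $|f|\le C\ell$ for $|\zeta|\le1/20$, and Cauchy's inequality gives $|f'''(0)|\le C\ell$. \qed

{\bf Proof of Theorem \ref{schwarz}.} Let $\kappa$ be the injectivity radius of $X^i$. Lemmas \ref{disk} and \ref{cauchy} give
$$\|\Phi^i_t\|_\infty\le K\ell\,\big(1+\|\Sigma^i_t\|_\infty\big),\qquad K=C\coth^2(\kappa/2).$$
Since $\|\Sigma^i_t\|_\infty\le\|\Sigma^i_\alpha\|_\infty+d(\Sigma^i_\alpha,\Sigma^i_t)$, Gronwall's inequality yields
$$d(\Sigma^i_\alpha,\Sigma^i_t)\le\big(1+\|\Sigma^i_\alpha\|_\infty\big)\big(e^{K\alpha\ell}-1\big).$$
As $\alpha\ell$ is bounded, the right side is at most a constant of the required kind times $\ell$. \qed

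\section{The limiting cone-manifold}

\begin{prop}\label{limit}
There is a sequence $t_n\to\alpha'$ along which $M_{t_n}$ and its projective boundary converge. The limit $M_*\in GF(N,\cC)$ has tube radius at least $1$, and $\Psi(M_*)=(\alpha',\dots,\alpha',X)$.
\end{prop}

{\bf Proof.} Write $U^j_t$ for the set $U(10^{-j}\mu)$ in $M_t$. For $j\le6$, consecutive boundaries $\del U^j_t$ are at distance more than $2$ from each other. In $M_\alpha$ choose a surface $S$ that cuts off the geometrically finite ends, so far out that these ends miss $U^0_\alpha$ and the principal curvatures of $S$ lie in $[0.9,1.1]$. A level set of a defining function for $\del_0N$ will do. Let $W$ be the compact manifold left after removing these ends and $U^4_\alpha$, and let $\diam W$ be its diameter in the path metric of $g_\alpha$. Let $K_t$ be the compact set of points outside $U^6_t$ whose $g_t$-distance from $U^0_t$ is at most $2\diam W+2$.

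We first choose the metrics $g_t$ well. For each $t_0\in(\alpha',\alpha]$ there is a compactly supported vector field $v$ with $g_{t_0}'+\operatorname{Lie}_vg_{t_0}=2\Re\omega_{t_0}$ near $K_{t_0}$. By \eqref{main}, with slightly enlarged constants $C_j'$, the finitely many inequalities
$$|\nabla^j(g_t'+\operatorname{Lie}_vg_t)|\le C_j'\ell\quad\mbox{on }K_t,\qquad j\le1+\frac1{t-\alpha'},$$
hold with this $v$ for all $t$ near $t_0$. They are convex conditions on $v$. A partition of unity in $t$ therefore gives a smooth time-dependent vector field that satisfies them for all $t$. Pulling back by its flow, we may assume that
\begin{equation}\label{gauge}
|\nabla^jg_t'|\le C_j'\ell\quad\mbox{on }K_t,\qquad j\le1+\frac1{t-\alpha'}.
\end{equation}

Next we show that the 1-neighborhood of $W$ stays in $K_t$. As long as it does, \eqref{gauge} and the smallness of $\alpha\ell$ have three consequences. Lengths in $W$ change by a factor of at most $1.1$. The principal curvatures of $S$ stay in $[1/2,2]$. The injectivity radius at a point of $W$, while it is less than $1/2$, changes by a factor of at most $1.1$.

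In $U^1_t\setminus U^6_t$, twice the injectivity radius lies between one half and one times the systole of the level torus. So no point of $W$ can travel between two of the sets $\del U^1_t,\dots,\del U^5_t$. Hence $W$ stays outside $U^5_t$, its boundary tori stay inside $U^3_t$, and $S$ stays outside $U^2_t$. In particular the closed 1-neighborhood of $W$ stays in the interior of $K_t$. By continuity all of this holds for every $t\in(\alpha',\alpha]$. It also follows that $W$ contains the shells $U^2_t\setminus U^3_t$.

By \eqref{gauge}, as $t\to\alpha'$ the metrics $g_t$ converge smoothly on $W$ to a hyperbolic metric $g_*$. It remains to attach the ends and the tubes.

Let $I$ and $B$ be the first fundamental form and the shape operator of $S$. Since $S$ is strictly convex, the normal exponential map identifies the part of $M_t$ beyond $S$ with $S\times[0,\infty)$, with metric
$$d\tau^2+(\cosh\tau+B\sinh\tau)^*I.$$
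The endpoints of the normal rays give the charts of the projective boundary, whose conformal structure is that of $(1+B)^*I$. All of these data converge. So $g_*$ extends across $S$ by geometrically finite ends, with conformal boundary $X$ and projective boundary $\lim\Sigma_t$.

The shells $U^2_t\setminus U^3_t$ have bounded volume, because they lie in $W$. Their boundary tori have fixed systole and bounded area, and hence bounded diameter. By the Arzel\`a--Ascoli theorem, along a sequence $t_n\to\alpha'$ the shells converge together with their isometric inclusions into $(W,g_{t_n})$. Each limit is a shell in a model tube or in a model cusp. For a component $c$ of $\cC$, the convergent inclusions identify the meridians for large $n$. So the length $t_n\sinh R_c$ of the meridian on a boundary torus of the shell has a finite positive limit. Thus the limit is a cusp if $\alpha'=0$, and otherwise it is a tube with cone angle $\alpha'$ and the same meridian.

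Replace the part of $W$ inside each limiting shell by this tube or cusp. The result is a point $M_*$ of $GF(N,\cC)$ with the stated tube radius, angles and conformal boundary. The metrics converge to it on $W$, on the ends, and on compact subsets of the tubes and cusps, so $M_{t_n}\to M_*$. \qed

{\bf Proof of Theorem \ref{exist}.} By Theorem \ref{param}, $\Psi$ has a local inverse through $M_*$. Its image contains $M_{t_n}$ for large $n$. By uniqueness of lifts, it agrees with the family $M_t$ for all $t>\alpha'$ near $\alpha'$. So the family extends continuously to $\alpha'$, with $M_{\alpha'}=M_*$. If $\alpha'$ were positive it would be admissible, contrary to Proposition \ref{open}. Hence $\alpha'=0$, and $M_t$ exists on all of $[0,\alpha]$. \qed

The projective boundaries converge by Proposition \ref{limit}, and the geodesics in Theorem \ref{lengths} stay in a compact part of $M$. So Theorems \ref{schwarz} and \ref{lengths} hold at $t=0$ as well.

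\end{document}
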